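\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Ramsey degrees of Heyting algebras]{Ramsey degrees of Heyting algebras and their preservation by expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05D10; 06D20; 03C52; 37B05}
\keywords{Heyting algebra; Ramsey degree; superamalgamation; closure operation; Fra\"\i ss\'e limit; universal minimal flow}

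\begin{abstract}
We determine the Ramsey degree of every finite Heyting algebra: it is the number of certain recursively defined orderings of the dual poset. It follows that the automorphism group of the Fra\"\i ss\'e limit of finite Heyting algebras has a metrizable universal minimal flow, which we describe. On the other hand, no expansion of the class by a linear order, or by finitely many relations, has the Ramsey property. This settles questions left open by Yamamoto.

We also show that, under superamalgamation and mild further assumptions, adding an isotone operation does not increase Ramsey degrees. In particular, finite Boolean and Heyting algebras with closure, interior or isotone operations fixing $0$ and $1$ have finite Ramsey degrees.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Kechris, Pestov and Todor\v cevi\'c \cite{KPT} links the Ramsey theory of a Fra\"\i ss\'e class to the universal minimal flow of the automorphism group of its limit. For Boolean algebras this flow was computed in \cite{KPT}, using the theorem of Graham and Rothschild \cite{GR}. Kechris and Soki\'c \cite{KS} treated distributive lattices.

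Heyting algebras are the next natural case. By Maksimova's amalgamation theorem \cite{M}, the nontrivial finite ones form a Fra\"\i ss\'e class $\mathcal H$. Let $\mathbb H$ be its limit. Yamamoto \cite{Y} proved that $\Aut(\mathbb H)$ is neither amenable nor Roelcke precompact. He left open whether $\mathcal H$ has an order expansion with the Ramsey property, and whether the universal minimal flow of $\Aut(\mathbb H)$ is metrizable. As far as we know, even the finiteness of Ramsey degrees in $\mathcal H$ has remained open.

Here we answer these questions. For a finite poset $X$, put $X_{>x}=\{y\in X\mid y>x\}$. Let $e(X)$ be the number of enumerations of $X$ which begin with all the maximal points and in which every point comes after the points above it. Define recursively
\begin{equation}\label{t}
t(\emptyset)=1,\qquad t(X)=e(X)\prod_{x\in X}t(X_{>x}).
\end{equation}
We prove that the algebra of up-sets of $X$ has Ramsey degree exactly $t(X)$ (Theorem \ref{main}). Hence the universal minimal flow is metrizable, and it has an explicit description (Corollary \ref{umf}). However, $t$ grows too fast for any Ramsey expansion in a finite relational language to exist (Corollary \ref{nofin}).

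For added operations we use a method of Lipparini \cite{L}. One first amalgamates so that every new inequality has an interpolant in the common part. Only afterwards does one define a further operation on the amalgam, and the interpolants show that the definition is consistent. Ramsey properties are not considered in \cite{L}. We carry the method over from a single amalgam to the large families of copies needed in Ramsey theory. For Heyting algebras we need only the amalgam of Maksimova; used repeatedly, it gives the lifting lemma on which our induction rests. Lipparini's method, including the Extension Lemma of \cite{L}, shows that finite Ramsey degrees survive the addition of isotone operations (Theorem \ref{pres}).

Two other techniques are borrowed. Our induction on a set of constants is modelled on the usual proof of the Graham--Rothschild theorem, for which see \cite{P}. In the study of added operations we use the partite construction of Ne\v set\v ril and R\"odl \cite{NR}, nesting one such construction inside another as is done for structures with functions in \cite{HN,HK}.

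Section \ref{prel} recalls known results and introduces the orderings counted by $t$. Section \ref{liftsec} collects the consequences of superamalgamation that we need. The Ramsey degrees are computed in Section \ref{degsec}, and the dynamical consequences are drawn in Section \ref{umfsec}. Section \ref{expsec} deals with added operations. In Section \ref{fur} we show that these operations cannot be required to be additive.

\section{Preliminaries}\label{prel}

Let $\mathcal K$ be a class of finite structures. The \emph{Ramsey degree} of $A\in\mathcal K$ is the least $d$, if any, with the following property. For all $B\in\mathcal K$ and $r\ge1$ there is $C\in\mathcal K$ such that, for every $r$-colouring of the embeddings $A\to C$, there is an embedding $\beta:B\to C$ for which the maps $\beta e$, with $e:A\to B$ an embedding, receive at most $d$ colours. The class is \emph{Ramsey} if all the degrees are $1$.

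A \emph{$k$-parameter word} over a finite, possibly empty, alphabet $\Lambda$ is a word over $\Lambda\cup\{x_1,\dots,x_k\}$ in which all the variables occur, with first occurrences in the order $x_1,\dots,x_k$. A $1$-parameter word is called a \emph{line}, and its variable is written $x$.

\begin{theorem}\label{GR}
Let $\Lambda$ be finite and $k,r\ge1$.
\begin{enumerate}[\rm(a)]
\item {\rm\cite{HJ}} If $\Lambda\neq\emptyset$, there is $N$ such that, for every $r$-colouring of $\Lambda^N$, there is a line $\ell$ all of whose instances $\ell(h)$, $h\in\Lambda$, have the same colour.
\item {\rm\cite{GR}} There is $n$ such that, for every $r$-colouring of the lines of length $n$, there is a $k$-parameter word $w$ such that all the lines obtained by replacing each variable of $w$ with $x$ or with a letter have the same colour.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{KPT}
Let $\mathcal K$ be a Fra\"\i ss\'e class of finite structures with limit $M$.
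\begin{enumerate}[\rm(a)]
\item {\rm\cite{Z}} The universal minimal flow of $\Aut(M)$ is metrizable if and only if all the Ramsey degrees in $\mathcal K$ are finite.
\item {\rm\cite{KPT,NVT}} Let $\mathcal K^*$ be a Ramsey Fra\"\i ss\'e class of rigid expansions of members of $\mathcal K$ by countably many relations. Assume the following, where expansions are taken in $\mathcal K^*$.
\begin{enumerate}[\rm(i)]
\item Each $B\in\mathcal K$ has a finite nonzero number of expansions, and every expansion of a substructure of $B$ extends to one of them.
\item For each $A\in\mathcal K$ there is $B\in\mathcal K$ such that every expansion of $A$ embeds into every expansion of $B$.
\end{enumerate}
Then the universal minimal flow of $\Aut(M)$ is the space of those expansions of $M$ whose finite substructures lie in $\mathcal K^*$.
\end{enumerate}
\end{theorem}

A class of ordered algebras has the \emph{superamalgamation property} if any two embeddings $A\to B$, $A\to C$ have an amalgam in the class such that every inequality between an element of $B$ and an element of $C$ has an interpolant in $A$.

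Throughout, (W) is one of the following properties of a unary operation: isotone; isotone and extensive; isotone and contractive; isotone and idempotent; being a closure operation; being an interior operation. Additivity is not assumed. We use the following form of the Extension Lemma.

\begin{lemma}[{\cite[Lemma 3.1, Corollary 3.5(1)]{L}}]\label{ext}
If $D$ is a subset of a complete lattice $C$ and $K:D\to D$ satisfies {\rm(W)}, then $K$ extends to an operation on $C$ satisfying {\rm(W)}.
\end{lemma}

From now on all posets are finite. A map $g:X\to Y$ is a \emph{p-morphism} if $g(\up x)=\up g(x)$ for all $x$, and a \emph{cover} if it is also onto. We write $\Hom(X,Y)$ for the set of p-morphisms and $\sqcup$ for disjoint unions of posets or maps. A p-morphism sends maximal points to maximal points. The members of $\mathcal H$ are, up to isomorphism, the algebras $\Up(X)$ of up-sets of nonempty posets, and the embeddings $\Up(Y)\to\Up(X)$ are exactly the maps $g^{-1}$, for $g:X\to Y$ a cover \cite{E}.

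\begin{definition}\label{nested}
A \emph{nested order} $\omega$ on a poset $X$ consists of
\begin{enumerate}[(i)]
\item a linear order $\prec$ on $X$ in which the maximal points come first, and such that $y>x$ implies $y\prec x$;
\item for each $x\in X$, a nested order $\omega_x$ on $X_{>x}$.
\end{enumerate}
Thus $X$ has exactly $t(X)$ nested orders. No relation between $\omega_x$ and $\prec$ is required.
\end{definition}

Let $g:X\to Y$ be a cover and $\omega$ a nested order on $X$. For $y\in Y$ let $s(y)$ be the first point of $g^{-1}(y)$, and order $Y$ according to the order of the points $s(y)$. Points above $s(y)$ precede it, so $g$ restricts to a cover $g_y:X_{>s(y)}\to Y_{>y}$. In particular, $s(y)$ is maximal if and only if $y$ is, and the order on $Y$ satisfies (i). We define recursively the nested order $g_*\omega$ by this linear order and by $(g_*\omega)_y=(g_y)_*\omega_{s(y)}$.

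\begin{lemma}\label{push}
If $g:X\to Y$ and $k:Y\to Z$ are covers, then $(kg)_*=k_*g_*$. Every nested order $\sigma$ on $Y$ has the form $g_*\omega$.
\end{lemma}

\begin{proof}
The first preimage of $z$ under $kg$ is the first preimage under $g$ of the first preimage of $z$ under $k$. The first assertion follows by induction.

For the second, list the maximal points of $X$ and then the others. Within each of the two groups follow the $\sigma$-order of the images, and break ties so that higher points come first. This order satisfies (i) and induces the linear order of $\sigma$. Choose $\omega_{s(y)}$ by induction so that it induces $\sigma_y$, and choose the other $\omega_x$ arbitrarily.
\end{proof}

\section{A lifting lemma}\label{liftsec}

The following construction is well known; compare \cite{M} and \cite[Theorem 2.4]{L}.

\begin{lemma}\label{fibre}
Let $\varphi:X\to Y$ be a p-morphism and $k:Z\to Y$ a cover. Order $F=\{(x,z)\mid\varphi(x)=k(z)\}$ componentwise. Then both projections are p-morphisms, and the first is a cover. If $\varphi$ is a cover, then $\Up(F)$ superamalgamates $\Up(X)$ and $\Up(Z)$ over $\Up(Y)$.
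\end{lemma}

\begin{proof}
If $(x,z)\in F$ and $x'\ge x$, then $\varphi(x')\ge k(z)$, so $(x',z')\in F$ for some $z'\ge z$. The other projection is treated symmetrically. The first projection is onto because $k$ is, and the second is onto if $\varphi$ is.

Suppose that $V\in\Up(X)$, $W\in\Up(Z)$ and the preimage of $V$ in $F$ is contained in that of $W$. Then $\varphi(V)$ is an up-set, $V\subseteq\varphi^{-1}\varphi(V)$ and $k^{-1}\varphi(V)\subseteq W$. So $\varphi(V)$ is an interpolant. The opposite inequality is symmetric.
\end{proof}

In a Ramsey argument the amalgam must be built before the colouring is known. Hence it has to solve many amalgamation problems at once.

\begin{lemma}[Lifting Lemma]\label{lift}
For every cover $k:Z\to Y$ and every poset $C$ there is a cover $q:C'\to C$ with the following property: for each $\varphi\in\Hom(C,Y)$ there is $\varphi'\in\Hom(C',Z)$ with $k\varphi'=\varphi q$.
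\end{lemma}

\begin{proof}
List $\Hom(C,Y)$ as $\varphi_1,\dots,\varphi_s$ and let $q_0=\id_C$. Given a cover $q_{j-1}:C_{j-1}\to C$, let $C_j$ be the poset obtained by applying Lemma \ref{fibre} to $\varphi_jq_{j-1}$ and $k$. Let $q_j$ be the first projection followed by $q_{j-1}$. The second projection lifts $\varphi_jq_j$, and lifts found earlier can be composed with the first projection. Take $q=q_s$.
\end{proof}

In Section \ref{expsec} we shall also need to keep track of the interpolants.

\begin{lemma}\label{many}
In a class with the superamalgamation property, let $\alpha:A\to C$ and $\varepsilon_j:A\to P$ be embeddings, with $j$ ranging over a finite set. There are an extension $Q$ of $P$ in the class and embeddings $c_j:C\to Q$ with $c_j\alpha=\varepsilon_j$ such that, for $x,y\in C$ and $p\in P$:
\begin{enumerate}[\rm(a)]
\item if $c_jx\le p$, then $x\le\alpha a$ and $\varepsilon_ja\le p$ for some $a$;
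\item if $p\le c_ky$, then $p\le\varepsilon_kb$ and $\alpha b\le y$ for some $b$;
\item if $j\ne k$ and $c_jx\le c_ky$, then $x\le\alpha a$, $\varepsilon_ja\le\varepsilon_kb$ and $\alpha b\le y$ for some $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach the copies of $C$ one at a time, by superamalgamation. When a copy is attached, (a) and (b) hold for it, with $p$ any element constructed before. If $j$ was treated after $k$, then (c) follows by applying (a) to $p=c_ky$, and then (b). Otherwise apply them in the opposite order.
\end{proof}

\section{Ramsey degrees of Heyting algebras}\label{degsec}

\begin{theorem}\label{main}
For every nonempty poset $A$, the Ramsey degree of $\Up(A)$ in $\mathcal H$ is $t(A)$.
\end{theorem}

For example, a finite Heyting chain has degree $1$, and a Boolean algebra with $m$ atoms has degree $m!$. If $A$ consists of one point below two maximal points, the degree is $4$.

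For the upper bound we prove a version with constants. Fix a nonempty poset $A$ and an up-set $U$ of $A$. A \emph{$U$-word} is a p-morphism $f:X\to U\sqcup Y$ whose image contains $Y$. If $g$ is a p-morphism from $Y$ to $A$, or a $U$-word defined on $Y$, let $g\cdot f$ be the map obtained by applying $f$, then $g$ to the values in $Y$, leaving the values in $U$ unchanged. This substitution is associative, and it takes $U$-words to $U$-words. Call $g\in\Hom(Y,A)$ \emph{$U$-full} if $U\cup g(Y)=A$. If $g$ is $U$-full, then so is $g\cdot f$.

For $U\ne A$, let $N(U)$ be the set of maximal points of $A$ outside $U$, if there are any. Otherwise let $N(U)$ be the set of maximal points of $A\setminus U$. In both cases $U\cup\{a\}$ is an up-set for $a\in N(U)$. Put
\begin{equation}\label{d}
d(A)=1,\qquad d(U)=\sum_{a\in N(U)}t(A_{>a})\,d(U\cup\{a\}).
\end{equation}
Expanding the recursion gives one summand $\prod_{a\in A}t(A_{>a})$ for each enumeration counted by $e(A)$. So $d(\emptyset)=t(A)$. Consider the following statement.

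\begin{quote}
S$(U)$: for every poset $B$ and every $r$ there is a poset $C$ such that, for every $r$-colouring $\chi$ of $\Hom(C,A)$, there is a $U$-word $f:C\to U\sqcup B$ for which $\chi(g\cdot f)$ takes at most $d(U)$ values as $g$ ranges over the $U$-full members of $\Hom(B,A)$.
\end{quote}

For $U=\emptyset$, words and full maps are just covers, so S$(\emptyset)$ says that the degree of $\Up(A)$ is at most $t(A)$. The Lifting Lemma allows us to replace additional constants by points on which the substituted map is known.

\begin{lemma}\label{const}
Let $h\in\Hom(P,A)$ and $U'=U\cup h(P)$, and assume {\rm S}$(U')$. For all $Y$ and $r$ there is $Y'$ with the following property. For every $r$-colouring $\chi$ of $\Hom(P\sqcup Y',A)$ there is a $U$-word
\[
F:P\sqcup Y'\to U\sqcup(P\sqcup Y),
\]
equal to the identity on $P$, such that $\chi(g\cdot F)$ takes at most $d(U')$ values on the $U$-full maps $g$ extending $h$.
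\end{lemma}

\begin{proof}
Let $C$ be given by S$(U')$ for $Y$ and $r$. Let $k:U\sqcup P\sqcup Y\to U'\sqcup Y$ be the cover which is $h$ on $P$ and the identity elsewhere. Let $q:Y'\to C$ be given by Lemma \ref{lift} for $k$.

Given $\chi$, colour $\varphi\in\Hom(C,A)$ by $\chi(h\sqcup\varphi q)$, and let $f:C\to U'\sqcup Y$ be the $U'$-word provided by S$(U')$. Choose $f'$ with $kf'=fq$. The image of $f'$ contains $Y$, so the map $F$ which is the identity on $P$ and $f'$ on $Y'$ is a $U$-word. If $g=h\sqcup g'$ is $U$-full, then $g'$ is $U'$-full and $g\cdot F=h\sqcup(g'\cdot f)q$. The bound follows.
\end{proof}

\begin{proposition}\label{upper}
{\rm S}$(U)$ holds for every nonempty poset $A$ and every up-set $U$ of $A$.
\end{proposition}

\begin{proof}
We use induction on $|A|$ and, for fixed $A$, on $|A\setminus U|$. Fix $B$ and $r$.

Suppose that $U=A$. Apply Theorem \ref{GR}(a) to the alphabet $\Hom(B,A)$, and let $C$ be the disjoint union of $N$ copies of $B$. Then $\Hom(C,A)=\Hom(B,A)^N$. A monochromatic line gives the required word: use the identity of $B$ at the variable positions and the given letter at the others.

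Now let $U\neq A$. We distinguish two cases.
\begin{enumerate}[(I)]
\item Some maximal point of $A$ is outside $U$. Let $b_1,\dots,b_k$ be the maximal points of $B$.
\item All the maximal points of $A$ are in $U$. Let $b_1,\dots,b_k$ be the nonmaximal points of $B$, listed so that $b_i>b_j$ implies $i<j$.
\end{enumerate}
Let $g:B\to A$ be $U$-full. In both cases there is a least $j$ with $g(b_j)\notin U$. Putting $a=g(b_j)$, we have
\begin{equation}\label{first}
a\in N(U),\qquad g(B_{>b_j})=A_{>a},\qquad g(\up b_i)\subseteq U\ \text{ for }i<j.
\end{equation}
This is clear in case (I). In case (II) every point above $b_j$ is maximal or is an earlier $b_i$, hence is sent into $U$, and \eqref{first} follows. If $k=0$ there is no full map and nothing to prove, so assume $k\ge1$.

\emph{The construction.} In case (I) put $W=W_0=\emptyset$ and let each $p_j$ be the empty map. In case (II) let $W_0=\prod_jB_{>b_j}$, with its projections $p_j$, which are covers. Applying the induction hypothesis successively to the smaller posets $A_{>a}$, $a\in N(U)$, we obtain $W$ with the following property, which is trivial in case (I).

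\begin{quote}
$(*)$ If, for each $a\in N(U)$, the covers $W\to A_{>a}$ are coloured with $2^r$ colours, then there is a cover $u:W\to W_0$ such that, for each $a$, the maps $vu$, with $v:W_0\to A_{>a}$ a cover, receive at most $t(A_{>a})$ colours.
\end{quote}

Let $R$ be $W$ with a new least point $\rho$. For $a\in N(U)$ and a cover $v:W\to A_{>a}$, let $v^a\in\Hom(R,A)$ extend $v$ by $\rho\mapsto a$. Let $\Lambda'$ be the set of all these maps, and let $\Lambda=\Hom(R,U)$. Take $n$ from Theorem \ref{GR}(b) for $\Lambda$, $k$ and $2^{r|\Lambda'|}$ colours. Let $R_1,\dots,R_n$ be copies of $R$, and put
\[
P_i=R_1\sqcup\dots\sqcup R_i,\qquad D=P_n\sqcup B.
\]
A \emph{head} is a sequence $h=(h_1,\dots,h_i)$ with $1\le i\le n$, $h_1,\dots,h_{i-1}\in\Lambda$ and $h_i\in\Lambda'$. We regard it as a member of $\Hom(P_i,A)$. If $a(h)=h_i(\rho)$, then $U\cup h(P_i)=U\cup\{a(h)\}$.

List the heads as $h^1,\dots,h^s$, with lengths $i_1\le\dots\le i_s$. We define $D_s=D,D_{s-1},\dots,D_0$ in this order. Write $D_m=P_{i_m}\sqcup Y$ and put $D_{m-1}=P_{i_m}\sqcup Y'$, where $Y'$ is given by Lemma \ref{const} for the head $h^m$. The lemma applies by the induction hypothesis, and $D_{m-1}$ has the form needed at the next step because $i_{m-1}\le i_m$. We claim that $C=D_0$ works. Let $\chi$ be an $r$-colouring of $\Hom(C,A)$.

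\emph{Step 1: the part after the head.} Put $\chi_0=\chi$. For $m=1,\dots,s$, apply Lemma \ref{const} to $\chi_{m-1}$ to get $F_m:D_{m-1}\to U\sqcup D_m$, and put $\chi_m(g)=\chi_{m-1}(g\cdot F_m)$. Let $F=F_s\cdot\ldots\cdot F_1$. The words $F_{m+1},\dots,F_s$ are the identity on $P_{i_m}$. So if $g\in\Hom(D,A)$ is $U$-full and extends $h^m$, the same holds for $g\cdot F_s\cdot\ldots\cdot F_{m+1}$. Therefore, for every head $h$, the set
\[
\psi(h)=\{\chi(g\cdot F)\mid g\in\Hom(D,A)\text{ is $U$-full and extends }h\}
\]
has at most $d(U\cup\{a(h)\})$ elements.

\emph{Step 2: the beginning of the head.} For a line $z$ of length $n$ over $\Lambda$, let $z^-$ be its part before the first variable. Colour $z$ by the function $h'\mapsto\psi(z^-,h')$, defined on $\Lambda'$. Theorem \ref{GR}(b) gives a $k$-parameter word $w$ all of whose lines have the same colour $\Psi$. Notice that $|\Psi(v^a)|\le d(U\cup\{a\})$.

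\emph{Step 3: the last entry of the head.} Colour each cover $v:W\to A_{>a}$ by the set $\Psi(v^a)$, and take $u$ from $(*)$. Let $\varphi_j\in\Hom(R,B)$ send $\rho$ to $b_j$ and agree with $p_ju$ on $W$. Define a $U$-word $G:D\to U\sqcup B$ as follows. On $B$ it is the identity. On $R_i$ it is $w_i$ if $w_i\in\Lambda$, and $\varphi_j$ if $w_i=x_j$. Put $f=G\cdot F$.

Let $g:B\to A$ be $U$-full, with $j$ and $a$ as in \eqref{first}. Then $g\varphi_i\in\Lambda$ for $i<j$, and $g\varphi_j=(vu)^a$, where $v=gp_j$ is a cover $W_0\to A_{>a}$. Let $z$ be obtained from $w$ by substituting $g\varphi_i$ for $x_i$ when $i<j$, and $x$ for the other variables. The map $g\cdot G$ is $U$-full and extends the head $(z^-,(vu)^a)$. Hence
\[
\chi(g\cdot f)\in\Psi((vu)^a).
\]
For each $a\in N(U)$, at most $t(A_{>a})$ distinct sets occur on the right, each of size at most $d(U\cup\{a\})$. By \eqref{d}, at most $d(U)$ colours occur.
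\end{proof}

For the lower bound, let $T(n,h)$ be the disjoint union of $n$ complete $n$-ary trees of height $h$, with the roots at the bottom. The \emph{height} of a point is its distance from the leaves above it. If $c$ has height $i\ge1$, then the points above $c$ form a copy of $T(n,i-1)$.

\begin{proposition}\label{lower}
Let $A$ be a nonempty poset, $n\ge|A|$ and $l\ge0$. For all sufficiently large $h$ the following holds. Given nested orders $\omega$ on $T=T(n,h)$ and $\sigma$ on $A$, there is a cover $g:T\to A$ with $g_*\omega=\sigma$ which sends every point of height at most $l$ to a maximal point.
\end{proposition}

\begin{proof}
We use induction on $|A|$. Since there are finitely many $\sigma$, we may fix one. Let $a_1,\dots,a_s$ be the corresponding enumeration of $A$, with maximal points $a_1,\dots,a_m$. Put $h_i=0$ for $i\le m$. For $i>m$ put $l_i=\max(l,h_{i-1})$, and choose $h_i>l_i$ so large that the proposition holds for $A_{>a_i}$, $n$, $l_i$ and the height $h_i-1$. Let $h\ge h_s$, and let $\omega$ be given.

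We choose distinct components $K_1,\dots,K_s$ of $T$ and points $c_i\in K_i$. Let $c_i$ be the first point of height $h_i$ outside $K_1\cup\dots\cup K_{i-1}$, and let $K_i$ be its component. A point of greater height comes after some point of height $h_i$ above it. Hence
\begin{equation}\label{early}
c_i\text{ is the first point of height}\ge h_i\text{ outside }K_1\cup\dots\cup K_{i-1}.
\end{equation}
In particular, $c_1\prec\dots\prec c_s$.

Define $g$ to be $a_i$ on $K_i$ for $i\le m$, and $a_1$ on the components that were not chosen. For $i>m$, define $g$ on $K_i$ as follows.
\begin{itemize}
\item The points $x\le c_i$ are sent to $a_i$.
\item On $T_{>c_i}$ use a cover onto $A_{>a_i}$ which takes $\omega_{c_i}$ to $\sigma_{a_i}$ and sends the points of height at most $l_i$ to maximal points. It exists by the induction hypothesis.
\item The points incomparable with $c_i$, which form an up-set, are sent to one maximal point above $a_i$.
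\end{itemize}
Then $g$ is a cover, and it sends the points of height at most $l$ to maximal points.

We check that $c_j$ is the first preimage of $a_j$. Since $g(K_i)=\up a_i\subseteq\{a_1,\dots,a_i\}$, no preimage of $a_j$ lies in $K_1\cup\dots\cup K_{j-1}$. Every preimage has height at least $h_j$. This is trivial if $j\le m$. If $j>m$, the preimages in $K_j$ are the points $x\le c_j$, while those in $K_i$, for $i>j$, have height greater than $l_i\ge h_j$. Now apply \eqref{early}. It follows that $g_*\omega=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The degree is at most $t(A)$, by Proposition \ref{upper} with $U=\emptyset$. Conversely, let $T$ be as in Proposition \ref{lower}. Given any poset $C$, fix a nested order $\nu$ on it and colour each cover $g:C\to A$ by $g_*\nu$. If $f:C\to T$ is a cover, then $(gf)_*\nu=g_*(f_*\nu)$ takes all $t(A)$ values as $g$ ranges over the covers $T\to A$.
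\end{proof}

\section{The universal minimal flow}\label{umfsec}

By a nested order on a finite Heyting algebra we mean one on its dual poset. By Lemma \ref{push} it induces, coherently, a nested order on each subalgebra. Let $\mathcal H^*$ be the class of members of $\mathcal H$ equipped with a nested order. This is an expansion by countably many relations: for each isomorphism type of enumerated algebra with a nested order, take the relation satisfied by the tuples which enumerate a subalgebra of that type.

\begin{corollary}\label{umf}
The class $\mathcal H^*$ is a Ramsey Fra\"\i ss\'e class. The universal minimal flow of $\Aut(\mathbb H)$ is the compact metrizable space of all coherent choices of nested orders on the finite subalgebras of $\mathbb H$.
\end{corollary}

\begin{proof}
We argue with the dual posets. Let $(A,\sigma)$, $(B,\omega)$ and $r$ be given. Choose one forest $T$ satisfying Proposition \ref{lower} for both $A$ and $B$. With any nested order, $T$ witnesses the joint embedding property for the two given structures.

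Let $C$ be given by Theorem \ref{main} for $A$, $T$ and $r\,t(A)$ colours, and fix a nested order $\nu$ on $C$. Let $\chi$ be an $r$-colouring of the covers $g:C\to A$ with $g_*\nu=\sigma$, extended arbitrarily to all covers. There is a cover $f:C\to T$ such that the pair $((gf)_*\nu,\chi(gf))$ takes at most $t(A)$ values on the covers $g:T\to A$. Its first entry already takes $t(A)$ values, hence determines the second. Choose a cover $k:T\to B$ with $k_*f_*\nu=\omega$. Then $kf$ witnesses the Ramsey property.

The members of $\mathcal H^*$ are rigid, since their dual posets carry a linear order. The class is hereditary, and the Ramsey and joint embedding properties imply amalgamation \cite{N}. Conditions (i) and (ii) of Theorem \ref{KPT}(b) follow from Lemma \ref{push} and Proposition \ref{lower}. The resulting flow is a closed subspace of a countable product of finite sets.
\end{proof}

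\begin{corollary}\label{nofin}
Let $\mathcal K$ be a class of expansions of members of $\mathcal H$ by finitely many relation symbols, closed under isomorphism and substructures, in which every member of $\mathcal H$ has an expansion. Then $\mathcal K$ is not Ramsey. In particular, $\mathcal H$ has no order expansion with the Ramsey property.
\end{corollary}

\begin{proof}
Suppose that $\mathcal K$ is Ramsey. Applying the Ramsey property once for each expansion of a given algebra, we see that its degree in $\mathcal H$ is at most the number of its expansions. If there are $p$ symbols, of arity at most $q$, an algebra with $n$ elements has at most $2^{pn^q}$ expansions.

Let $A_k$ be the ordinal sum of $k$ antichains of size $2$. Then $|\Up(A_k)|=3k+1$ and $e(A_k)=2^k$. By \eqref{t},
\[
t(A_k)=2^k\prod_{j<k}t(A_j)^2=2\,t(A_{k-1})^3,
\]
so $t(A_k)=2^{(3^k-1)/2}$. For large $k$ this exceeds $2^{p(3k+1)^q}$, contradicting Theorem \ref{main}.
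\end{proof}

\section{Superamalgamation bounds Ramsey degrees for expanded structures}\label{expsec}

\begin{theorem}\label{pres}
Let $\mathcal S$ be a class of nontrivial finite algebras with a bounded lattice reduct, closed under isomorphism and binary products. Suppose that
\begin{enumerate}[\rm(1)]
\item $\mathcal S$ has the superamalgamation property, and
\item some two-element algebra $\mathbf 2\in\mathcal S$ embeds into every member of $\mathcal S$.
\end{enumerate}
Let $\mathcal S^{\rm(W)}$ be the class of expansions of members of $\mathcal S$ by an operation $K$ satisfying {\rm(W)}, $K0=0$ and $K1=1$. Then the Ramsey degree of $(A,K)$ in $\mathcal S^{\rm(W)}$ is at most the Ramsey degree of $A$ in $\mathcal S$.
\end{theorem}

We start from a Ramsey witness for the reducts, on which the copies of $K$ may contradict each other. We remove the contradictions by induction on their length, measured by a grading, and finally apply the Extension Lemma.

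Fix $(A,K)$ and the number $r$ of colours. In this section every algebra $P$ belongs to $\mathcal S$ and carries a \emph{relation} $K\subseteq P\times P$ containing $(0,0)$ and $(1,1)$. A \emph{$K$-map} is a homomorphism sending $K$ into $K$. We call $P$ \emph{graded} if it also carries an isotone map $\lambda:P\to\mathbb N$, and a \emph{morphism} is a $K$-map preserving $\lambda$. A \emph{copy} in $P$ is a $K$-map $\varepsilon:A\to P$ such that $a<b$ implies $\lambda\varepsilon a<\lambda\varepsilon b$. Copies are injective, and morphisms take copies to copies.

For $n\ge-1$ and $(x,x'),(y,y')\in K$, consider the condition
\begin{equation}\label{coh}
x\le y\ \text{ and }\ \lambda y-\lambda x\le n\quad\text{imply}\quad x'\le y'.
\end{equation}
We say that $P$ is \emph{$n$-isotone} if \eqref{coh} always holds. A copy $\varepsilon$ is \emph{$n$-regular} if \eqref{coh} holds whenever one of the two pairs has the form $(\varepsilon a,\varepsilon Ka)$. Both notions are vacuous for $n=-1$.

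Let $E$ be a set of $K$-maps $A\to B$. A \emph{$d$-system} for $(B,E)$ is a graded algebra $C$ with a nonempty set $\Gamma$ of injective $K$-maps $B\to C$ such that:
\begin{itemize}
\item the set $\Gamma E=\{\gamma e\mid\gamma\in\Gamma,\ e\in E\}$ consists of copies;
\item every $r$-colouring of $\Gamma E$ takes at most $d$ values on $\gamma E$, for some $\gamma\in\Gamma$.
\end{itemize}
The system is \emph{$n$-isotone} if $C$ is, and \emph{$n$-regular} if all the copies in $\Gamma E$ are.

\begin{lemma}\label{lines}
Let $n\ge0$, let $P$ be $n$-isotone, and let $\pi:P\to C$ be a morphism. Let $\alpha$ be a copy in $C$, and $\Lambda$ a nonempty set of copies in $P$ with $\pi\varepsilon=\alpha$ for all $\varepsilon\in\Lambda$. There are a $1$-system $(L,\Delta)$ for $(P,\Lambda)$ and a morphism $\pi':L\to C$, with $\pi'\delta=\pi$ for all $\delta\in\Delta$, such that:
\begin{enumerate}[\rm(a)]
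\item if $\alpha$ is $n$-regular, the system is $n$-isotone;
\item if $\alpha$ is $(n-1)$-regular, the system is $n$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ from Theorem \ref{GR}(a) for $\Lambda$. By Lemma \ref{many}, extend $P$ to $Q$ by attaching, for each line $\ell$ of length $N$ and each $\varepsilon\in\Lambda$, an embedding $c_{\ell,\varepsilon}:C\to Q$ with $c_{\ell,\varepsilon}\alpha=\varepsilon$. Let $L=C\times Q^N$, with first projection $\pi'$ and grading $\lambda\pi'$. For a line $\ell$, define an embedding $\delta_\ell:P\to L$ by
\[
\delta_\ell p=(\pi p,q_1,\dots,q_N),\qquad
q_i=\begin{cases}p&\text{if }\ell_i=x,\\ c_{\ell,\varepsilon}\pi p&\text{if }\ell_i=\varepsilon\in\Lambda.\end{cases}
\]
Let $\Delta$ be the set of these maps, and let $K$ on $L$ be the union of the images of the relation of $P$ under them. If $\ell(\varepsilon)=w$, then $\delta_\ell\varepsilon=(\alpha,w_1,\dots,w_N)$. This map depends only on $w$, and we call it $\hat w$. Hence $(L,\Delta)$ is a $1$-system.

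(a) Let $(p,p'),(q,q')\in K$ in $P$, with $\delta_\ell p\le\delta_m q$ and $\lambda q-\lambda p\le n$. If $\ell=m$, then $p\le q$, so $p'\le q'$ and we are done. Let $\ell\ne m$. By Lemma \ref{many}, the inequality at position $i$ yields the following, for suitable $a,b\in A$:
\[
\begin{array}{c|c|l}
\ell_i&m_i&\\ \hline
x&x&p\le q\\
x&\eta&p\le\eta b,\quad\alpha b\le\pi q\\
\varepsilon&x&\pi p\le\alpha a,\quad\varepsilon a\le q\\
\varepsilon&\eta&\pi p\le\alpha a,\quad\varepsilon a\le\eta b,\quad\alpha b\le\pi q.
\end{array}
\]
All the elements displayed have grades between $\lambda p$ and $\lambda q$. So each inequality remains true when $p,q,a,b$ are replaced by $p',q',Ka,Kb$. For inequalities in $P$ this is $n$-isotony, and for those in $C$ it is the $n$-regularity of $\alpha$. The new inequalities give $\delta_\ell p'\le\delta_m q'$ at position $i$. After applying $\pi$ to those in $P$, they also give $\pi p'\le\pi q'$.

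(b) Let $(p,p')\in K$, with $\delta_\ell p\le\hat wa$ and $\lambda\alpha a-\lambda p\le n$. If $\ell_i=x$, then $p\le w_ia$, so $p'\le w_iKa$. Since such a position exists, $\pi p'\le\alpha Ka$.

If $\ell_i=\varepsilon$, Lemma \ref{many} gives $b$ with $\pi p\le\alpha b$ and $\varepsilon b\le w_ia$. Applying $\pi$, we get $b\le a$. We claim that $\pi p'\le\alpha Kb$. For $b=a$ this was just proved. For $b<a$ we have $\lambda\alpha b-\lambda p\le n-1$, and the claim follows from $(n-1)$-regularity. Since $P$ is $n$-isotone, we conclude that
\[
c_{\ell,\varepsilon}\pi p'\le\varepsilon Kb\le w_iKa.
\]
Thus $\delta_\ell p'\le\hat wKa$. The case $\hat wa\le\delta_\ell p$ is order dual.
\end{proof}

\begin{lemma}\label{partite}
Let $n\ge0$ and let $(C,\Gamma)$ be an $(n-1)$-regular $d$-system for $(B,E)$. Suppose that $B$, graded by $\lambda\gamma$, is $n$-isotone for every $\gamma\in\Gamma$. Then there are an $n$-isotone $d$-system $(C',\Gamma')$ for $(B,E)$ and a morphism $\rho:C'\to C$ with $\rho\Gamma'\subseteq\Gamma$.
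\end{lemma}

\begin{proof}
We first prove the lemma under the following additional assumption.

\begin{quote}
$(\dagger)$ Whenever $P,\pi,\alpha,\Lambda$ are as in Lemma \ref{lines} and $\alpha\in\Gamma E$, there are an $n$-isotone $1$-system $(P',\Delta)$ for $(P,\Lambda)$ and a morphism $\pi':P'\to C$ with $\pi'\delta=\pi$ for all $\delta\in\Delta$.
\end{quote}

By Lemma \ref{many}, applied over $\mathbf 2$, there are embeddings $c_\gamma:B\to Q$, for $\gamma\in\Gamma$, such that $c_\gamma p\le c_{\gamma'}q$ with $\gamma\ne\gamma'$ forces $p=0$ or $q=1$. Let $P_0=C\times Q$, with first projection $\pi_0$ and grading $\lambda\pi_0$. Put $\beta_\gamma=(\gamma,c_\gamma)$, and let $K$ be the union of the images of the relation of $B$ under these maps. Then $P_0$ is $n$-isotone. Indeed, for two pairs from the same $\beta_\gamma$ this is our hypothesis on $B$. For different maps, it suffices to note that the same hypothesis forces $p'=0$ when $(0,p')\in K$, and $q'=1$ when $(1,q')\in K$.

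Let $\Gamma_0=\{\beta_\gamma\mid\gamma\in\Gamma\}$ and list $\Gamma E$ as $\alpha_1,\dots,\alpha_s$. For $j=1,\dots,s$, apply $(\dagger)$ to $P_{j-1}$, $\pi_{j-1}$, $\alpha_j$ and
\[
\Lambda_j=\{\varepsilon\in\Gamma_{j-1}E\mid\pi_{j-1}\varepsilon=\alpha_j\}.
\]
We get $(P_j,\Delta_j)$ and $\pi_j$, and put $\Gamma_j=\Delta_j\Gamma_{j-1}$. Take $(C',\Gamma')=(P_s,\Gamma_s)$ and $\rho=\pi_s$.

Given a colouring of $\Gamma_sE$, choose $\delta_s\in\Delta_s,\dots,\delta_1\in\Delta_1$ in this order, so that each $\delta_s\cdots\delta_j\Lambda_j$ is monochromatic. Then the colour of $\delta_s\cdots\delta_1\beta_\gamma e$ depends only on $\gamma e$. This defines a colouring of $\Gamma E$, which takes at most $d$ values on some $\gamma E$. Hence $(C',\Gamma')$ is a $d$-system.

If $(C,\Gamma)$ is $n$-regular, then $(\dagger)$ holds by Lemma \ref{lines}(a). So the lemma is proved for all $n$-regular systems. In general, let $P,\pi,\alpha,\Lambda$ be as in $(\dagger)$. Lemma \ref{lines}(b) gives an $n$-regular $1$-system $(L,\Delta_L)$ for $(P,\Lambda)$, with a morphism $\pi_L:L\to C$. Apply the case already proved to this system, with $(P,\Lambda)$ in place of $(B,E)$. We obtain an $n$-isotone $1$-system $(P',\Delta)$ and a morphism $\rho':P'\to L$ with $\rho'\Delta\subseteq\Delta_L$. Then $\pi'=\pi_L\rho'$ witnesses $(\dagger)$.
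\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
Suppose that $A$ has finite degree $d$ in $\mathcal S$. Given $(B,K)\in\mathcal S^{\rm(W)}$, let $E$ be the set of embeddings of $(A,K)$ into $(B,K)$. Let $C\in\mathcal S$ witness the degree $d$ for the reducts and $r$ colours, and let $\Gamma$ be the set of embeddings $B\to C$ of the reducts. Give $C$ the union of the images of the graph of $K$, and let $\lambda x$ be the number of elements $y\le x$. This is a $(-1)$-regular $d$-system for $(B,E)$.

The algebra $B$ is $n$-isotone for every $n$ and every grading, and $n$-isotone systems are $n$-regular. So we can apply Lemma \ref{partite} for $n=0,1,\dots,|C|$ in turn. Call the resulting system $(C',\Gamma')$. It has a morphism to $C$, so its grades are at most $|C|$. Hence $x\le y$ implies $x'\le y'$ for all $(x,x'),(y,y')\in K$.

It follows that $K(\gamma p)=\gamma(Kp)$ defines an isotone operation on $D=\bigcup_{\gamma\in\Gamma'}\gamma(B)$. The other requirements in (W) involve a single variable, so they pass from $B$ to $D$. By Lemma \ref{ext}, $K$ extends to an operation on $C'$ satisfying (W), and it fixes $0$ and $1$. The members of $\Gamma'$ are now embeddings in $\mathcal S^{\rm(W)}$, so $(C',K)$ is the required witness.
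\end{proof}

\begin{corollary}\label{ops}
Expand $\mathcal H$, or the class of nontrivial finite Boolean algebras, by finitely many unary operations fixing $0$ and $1$, each satisfying one of the properties {\rm(W)}. In the resulting Fra\"\i ss\'e class, an algebra with reduct $\Up(X)$ has Ramsey degree at most $t(X)$. The automorphism group of the limit has a metrizable universal minimal flow.
\end{corollary}

\begin{proof}
Both classes satisfy the hypotheses of Theorem \ref{pres}, by Lemma \ref{fibre}; for Boolean algebras, restrict that lemma to antichains. These hypotheses pass from $\mathcal S$ to $\mathcal S^{\rm(W)}$, superamalgamation being preserved by \cite[Theorem 4.1]{L}. So the operations can be added one at a time, and amalgamation over $\mathbf 2$ gives joint embedding.

For Heyting algebras apply Theorem \ref{main}. In the class of Boolean algebras the degree of $\Up(X)$ is $|X|!=t(X)$, by \cite{GR}; see \cite{KPT}. The last assertion follows from Theorem \ref{KPT}(a).
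\end{proof}

\section{Further remarks}\label{fur}

\begin{remark}
Additivity cannot be included among the properties (W) in Theorem \ref{pres}. Nontrivial finite Boolean algebras with an additive operation fixing $0$ and $1$ are dual to nonempty finite digraphs in which every vertex has a successor. Embeddings correspond to surjections $g$ which map the successors of each vertex $x$ onto the successors of $g(x)$.

Let $A$ have two vertices and all four edges. Let $B$ have vertex set $\mathbb Z_m\times\{0,1\}$, with all the edges from level $i$ to level $i+1$. Every map $B\to A$ which is bijective on each level is a surjection of the above kind. Given $C$, fix a walk $c_1,\dots,c_m$ in it, and colour $g:C\to A$ by $(g(c_1),\dots,g(c_m))$. Any admissible $f:C\to B$ sends the $c_i$ to distinct levels, so all $2^m$ colours occur among the maps factoring through $f$. Thus the algebra dual to $A$ has infinite Ramsey degree.
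\end{remark}

\begin{remark}
Corollary \ref{ops} gives only an upper bound. We do not know whether the value $t(X)$ is attained for every choice of the operations. A positive answer for a given class would be a step towards an explicit description of its universal minimal flow, as in Corollary \ref{umf}.
\end{remark}

\begin{thebibliography}{KPT}

\bibitem[E]{E} L. Esakia, \emph{Heyting Algebras: Duality Theory}, Trends in Logic 50, Springer, 2019.

\bibitem[GR]{GR} R. L. Graham, B. L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971), 257--292.

\bibitem[HJ]{HJ} A. W. Hales, R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem[HK]{HK} J. Hubi\v cka, M. Kone\v cn\'y, \emph{Twenty years of Ne\v set\v ril's classification programme of Ramsey classes}, arXiv:2501.17293.

\bibitem[HN]{HN} J. Hubi\v cka, J. Ne\v set\v ril, \emph{All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms)}, Adv. Math. 356 (2019), 106791.

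\bibitem[KPT]{KPT} A. S. Kechris, V. G. Pestov, S. Todor\v cevi\'c, \emph{Fra\"\i ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem[KS]{KS} A. S. Kechris, M. Soki\'c, \emph{Dynamical properties of the automorphism groups of the random poset and random distributive lattice}, Fund. Math. 218 (2012), 69--94.

\bibitem[L]{L} P. Lipparini, \emph{Preservation of superamalgamation by expansions}, arXiv preprint, 2022.

\bibitem[M]{M} L. L. Maksimova, \emph{Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras}, Algebra and Logic 16 (1977), 427--455.

\bibitem[N]{N} J. Ne\v set\v ril, \emph{Ramsey classes and homogeneous structures}, Combin. Probab. Comput. 14 (2005), 171--189.

\bibitem[NR]{NR} J. Ne\v set\v ril, V. R\"odl, \emph{The partite construction and Ramsey set systems}, Discrete Math. 75 (1989), 327--334.

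\bibitem[NVT]{NVT} L. Nguyen Van Th\'e, \emph{More on the Kechris--Pestov--Todorcevic correspondence: precompact expansions}, Fund. Math. 222 (2013), 19--47.

\bibitem[P]{P} H. J. Pr\"omel, \emph{Ramsey Theory for Discrete Structures}, Springer, 2013.

\bibitem[Y]{Y} K. Yamamoto, \emph{The automorphism group of the Fra\"\i ss\'e limit of finite Heyting algebras}, J. Symb. Log. 88 (2023).

\bibitem[Z]{Z} A. Zucker, \emph{Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem}, Trans. Amer. Math. Soc. 368 (2016), 6715--6740.

\end{thebibliography}

\end{document}
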